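# Self-Cross-Fitting Weights: Design-Based Regression Inference When the Dimension Is Proportional to the Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Survey-weighted regression can be inconsistent under informative sampling when the number $p$ of auxiliary variables is proportional to the sample size $n$. The existing theory of cross-fitting does not reach this regime, because it requires consistent predictions, and cross-fitting needs auxiliary data on every population unit. We propose regression weights under which an ordinary least-squares fit equals its own leave-one-out cross-fitted version. They maximize a strictly concave function of the sampled covariates and inclusion probabilities. After an explicit correction, the resulting estimator of a population total or a census regression coefficient is asymptotically normal and has a consistent variance estimator. The population is fixed and no outcome model is assumed. The result holds under Poisson, simple random, stratified and rejective sampling, provided the population hat matrix is flat and each inclusion probability exceeds the unit's population leverage. With equal probabilities and balanced leverages this covers every limit $p/n<1$, which is the largest possible range.

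## 1 Introduction

Weighted least squares has two roles in survey sampling. It produces the generalized regression (GREG) estimator of a total (Deville and Särndal, 1992), and it estimates the regression coefficients that a census would give (Binder, 1983). In both roles the usual weight is the inverse inclusion probability, and the classical justification keeps the dimension fixed.

That justification weakens as the dimension grows (Ta et al., 2020; Chauvet and Goga, 2022). Each sampled outcome pulls its own fitted value toward itself, and under informative sampling these effects accumulate into a bias. Kwon, Yang and Kim (2026) remove this bias with a sample-split regression estimator (SREG), and An et al. (2026) develop a related theory for general learners. Both theories require the fitted predictions to converge in mean square. With noisy outcomes, least squares does not converge in this sense unless $p/n\to0$. Hence the least-squares fit in the simulation of Kwon, Yang and Kim, where $p/n=0.3$, lies outside their theory. Their estimator also uses unit-level auxiliary data for the whole population, which a secondary analyst seldom has.

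This paper gives design-based confidence intervals when $p/n$ does not vanish, using only the sample and, for a total, the auxiliary totals. We replace the design weights $1/\pi_i$ by the solution of
$$
(a_i-1)(1-\hat h_i)=\frac1{\pi_i}-1,\tag{1}
$$
where $\hat h_i$ is the sample leverage of unit $i$ under the weights $a$ themselves. With these weights the ordinary fit is algebraically identical to a cross-fitted one.

Several lines of work are close to ours. In randomized linear algebra, Niu et al. (2025, 2026) correct row-sampling weights by leverage scores. Their correction uses exact or approximate population leverages, and the inversion-bias guarantee of the first paper requires a sample of order $p\log p$. The limit of our weights is the without-replacement analogue of theirs. Malzahn and Opper (2003) derived related self-consistent equations for resampling averages by the nonrigorous replica method.

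For the proportional regime, Eustache, Dagdoug and Haziza (2025) and Bouhadra and Dagdoug (2026) study the bias of GREG variance estimators under a linear outcome model. Lu, Yang and Wang (2025) treat completely randomized experiments, using the covariates of all units. For misspecified regression with independent and identically distributed data, Chang, Kuchibhotla and Rinaldo (2023) reach $p=o(n^{2/3})$, and higher-order influence functions reach $n$ up to logarithmic factors (Liu et al., 2017). We know of no earlier design-based interval for this regime that needs neither an outcome model nor a unit-level frame.

Our contributions are: (i) weights, computed from the sample alone, that make least squares self-cross-fitting; (ii) a central limit theorem and a consistent variance estimator for a fixed population with $p$ proportional to $n$; (iii) a formula for what the usual design weights estimate in this regime; and (iv) a proof that the leverage threshold cannot be improved by reweighting.

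Section 2 sets up the problem, and Section 3 presents the method. Section 4 states the main theorem. Section 5 verifies its conditions and shows their sharpness, and Section 6 concludes. Proofs are in the supplementary material that follows.

## 2 Basic Setup

### 2.1 Population, target and designs

The population $U=\{1,\dots,N\}$ carries fixed values $y_i\in\mathbb R$ and $x_i\in\mathbb R^p$. Let $X$ be the $N\times p$ matrix with rows $x_i^\top$, assumed to have full column rank. Define
$$
B=(X^\top X)^{-1}X^\top y,\qquad e=y-XB,\qquad H=X(X^\top X)^{-1}X^\top,\qquad h_i=H_{ii}.
$$
For a known vector $c$, the target is
$$
\theta=c^\top B=\sum_{i\in U}u_iy_i,\qquad u=X(X^\top X)^{-1}c .
$$
If the model has an intercept and $c=\sum_{i\in U} x_i$, then $u_i=1$ and $\theta$ is the population total. If $c$ is $N$ times a coordinate vector, then $\theta/N$ is a census regression coefficient.

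The sample $A$ has indicators $I_i$ and is drawn in one of two ways.

* **Poisson sampling.** The $I_i$ are independent with means $\pi_i$. In this case we set $L=0$.
* **Stratified rejective sampling.** The population has strata $U_1,\dots,U_L$, and the numbers $n_l=\sum_{i\in U_l}\pi_i$ are integers. The Poisson sample is conditioned on $|A\cap U_l|=n_l$ for every $l$.

The second class includes simple random, stratified simple random and rejective sampling. There the $\pi_i$ are the exact inclusion probabilities if they are constant within strata. Otherwise they differ from the exact ones by $O(1/N)$ under the conditions below (Hájek, 1964). The $\pi_i$ may depend on $X$ and $y$ in any way. We write $n=\sum_i\pi_i$ and $\delta_i=1/\pi_i-1$.

### 2.2 Weighted least squares

For a set $S\subseteq U$ and weights $a_i=1/s_i>0$, let $W=\operatorname{diag}(a_i)_{i\in S}$ and $G=X_S^\top WX_S$. Define
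$$
M=W-WX_SG^{-1}X_S^\top W,\qquad w=WX_SG^{-1}c,\qquad r=My_S,\qquad \vartheta=w^\top y_S .\tag{2}
$$
Thus $\vartheta=c^\top\hat\beta$, where $\hat\beta$ is the weighted least-squares coefficient. The $w_i$ are calibration weights, and $r_i=a_i(y_i-x_i^\top\hat\beta)$. We write $m_i=M_{ii}=a_i(1-\hat h_i)$, where $\hat h_i=a_ix_i^\top G^{-1}x_i$. For a total, $S=A$ and $s_i=\pi_i$ give the GREG estimator.

### 2.3 What the design weights estimate

For positive numbers $q_i$, let $B_q$, $e_i^q=y_i-x_i^\top B_q$ and $h_i^q$ be the coefficient, residuals and leverages of the census regression weighted by $q$.

**Proposition 1 (Target of the design-weighted fit).** *Suppose that $q_i=1-\delta_ih_i^q/(1-h_i^q)$ for all $i$, and that the population $(\sqrt{q_i}\,x_i,\sqrt{q_i}\,y_i)$ satisfies (A1)–(A3) of Section 4. Then, for fixed $L$ and every $\epsilon>0$, the estimator with weights $1/\pi_i$ satisfies*
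$$
\vartheta=c^\top B_q+O_p(N^{1/2+\epsilon}),\qquad 
c^\top B_q-\theta=-\sum_{i\in U}\delta_i\,\frac{h_i^q}{1-h_i^q}\,u_ie_i^q .
$$

The design-weighted fit therefore estimates a different census regression. When leverages are of order one and residuals are associated with the inclusion probabilities, the shift can be of order $N$, the order of the total itself.

## 3 Proposal: Self-Cross-Fitting Weights

### 3.1 The weights

For $s\in(0,1)^A$, define
$$
\Phi(s)=\log\det\Big(\sum_{i\in A}\frac{x_ix_i^\top}{s_i}\Big)+\sum_{i\in A}\{\log s_i+\delta_i\log(1-s_i)\}.\tag{3}
$$
Let $\hat s$ be its maximizer and put $\hat a_i=1/\hat s_i$. These weights exceed one and involve neither $y$ nor $c$. Equation (1) resembles the fixed-point equation for Lewis weights (Cohen and Peng, 2015).

**Proposition 2 (Exact cross-fitting identity).** *If $X_A$ has full column rank, then $\Phi$ is strictly concave and its stationarity equations are (1). At a solution, let $\hat y_i^{(-i)}$ be the prediction at $x_i$ from the fit that omits unit $i$ and keeps the other weights. Then, for every $c$ and $y$,*
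$$
c^\top\hat\beta=\sum_{i\in U}u_i\hat y_i^{(-i)}+\sum_{i\in A}\frac{u_i}{\pi_i}\{y_i-\hat y_i^{(-i)}\}.\tag{4}
$$

The right side is a leave-one-out SREG estimator and appears to require the whole frame. The left side does not. This is a cross-fitted analogue of the internal bias calibration of Firth and Bennett (1998).

### 3.2 Point and variance estimators

Identity (4) does not give exact unbiasedness, since each unit affects the weights of the others. The remaining bias can be as large as a standard error, and we remove it explicitly. Evaluate (2) at $(A,\hat s)$ and put
$$
P_{ij}=M_{ij}^2\ \ (i\ne j),\qquad P_{ii}=0,\qquad d_i=\frac{1-\pi_i}{m_i^2},\qquad \tau_i=w_ir_i .
$$
The proposed estimator is
$$
\tilde\theta=\vartheta+b,\qquad b=\sum_{i\ne j}d_id_jM_{ij}^3\,w_ir_j .\tag{5}
$$
It is linear in $y_A$. Since $MX_A=0$, its weights are still calibrated to $c$.

For variance estimation, solve the two linear systems
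$$
\rho_i+\sum_{j\in A}P_{ij}d_j\rho_j=\tau_i,\qquad \sigma_i+\sum_{j\in A}P_{ij}d_j\sigma_j=r_i^2\qquad(i\in A).\tag{6}
$$
They have unique solutions, because $P+\operatorname{diag}(1/d_i)=-\nabla^2\Phi(\hat s)$ is positive definite. Define
$$
\hat V_0=\sum_{i\in A}d_i\{w_i^2\sigma_i-(\tau_i-\rho_i)(2\tau_i+\rho_i)\},\qquad 
\hat V=\hat V_0-\sum_{l=1}^L\frac{\hat F_l^2}{\hat D_l},\tag{7}
$$
where $\hat F_l=\sum_{i\in A\cap U_l}(1-\pi_i)\rho_i/m_i$ and $\hat D_l=\sum_{i\in A\cap U_l}(1-\pi_i)$. If $\Phi$ has no maximizer, the estimators may be defined arbitrarily.

If the leverages and $P$ are set to zero, these formulas reduce to the design weights and a linearization variance estimator of Hájek's form. Inverting an entrywise square of a residual matrix goes back to Hartley, Rao and Kiefer (1969); see also Cattaneo, Jansson and Newey (2018).

## 4 Design-Based Asymptotic Theory

Consider a sequence of populations with $N\to\infty$. All probabilities refer to the sampling design, and $c_0>0$ is a constant.

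**(A1) Inclusion probabilities exceed leverages.** For all $i$, $h_i+c_0\le\pi_i\le1-c_0$.

**(A2) Flat hat matrix.** $\max_{i\ne j}|H_{ij}|\le N^{-1/2+o(1)}$.

**(A3) No dominant unit.** $\max_i(|u_i|+|e_i|)\le N^{o(1)}$.

**(A4) Nondegeneracy.** The number $L$ is fixed and $|U_l|\ge c_0N$ for all $l$. With
$$
z_i=\frac{u_ie_i}{1-h_i},\qquad F_l=\sum_{i\in U_l}(1-\pi_i)z_i,\qquad D_l=\sum_{i\in U_l}\pi_i(1-\pi_i),
$$
we have $V_{\rm lin}:=\sum_{i\in U}\delta_iz_i^2-\sum_lF_l^2/D_l\ge c_0N$.

Assumption (A1) is the only restriction on the dimension. If $\pi_i=n/N$ and $h_i=p/N+o(1)$ uniformly, it asks that $p/n$ stay below one. Because $\sum_{j\ne i}H_{ij}^2=h_i(1-h_i)$, the off-diagonal entries of $H$ are typically of order $N^{-1/2}$, and (A2) asks that none be much larger. In (A4), $V_{\rm lin}$ is the usual variance formula for the Horvitz–Thompson total of the $z_i$.

**Theorem 3 (Inference in the proportional regime).** *Assume (A1)–(A4), under either design of Section 2.1.*

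*(a) For every $\epsilon>0$, with probability tending to one, $\hat s$ exists and*
$$
\max_{i\in A}\Big|\hat a_i-\frac{1-h_i}{\pi_i-h_i}\Big|\le N^{-1/2+\epsilon}.
$$

*(b) There are nonrandom numbers $V_N$ such that*
$$
\frac{\tilde\theta-\theta}{\sqrt{V_N}}\xrightarrow{d}N(0,1),\qquad \frac{\hat V}{V_N}\xrightarrow{p}1 .
$$
*Hence the interval $\tilde\theta\pm1.96\,\hat V^{1/2}$ has asymptotic coverage 95%.*

*(c) For a constant $C$ depending only on $c_0$,*
$$
V_{\rm lin}-o(N)\le V_N\le C\Big(\sum_iu_i^4\sum_ie_i^4\Big)^{1/2}+o(N).
$$

**Remark 1 (Discussion of the theory).** By (c), $\tilde\theta/N$ is root-$n$ consistent when $u$ and $e$ have bounded fourth moments. The fitted values need not converge, and the coefficients need not be sparse. The residuals may be heteroskedastic, nonlinear in $x_i$, and arbitrarily related to $\pi_i$. We do not claim equivalence to the oracle difference estimator: estimating $p$ coefficients has a first-order cost in this regime, and $\hat V$ includes it.

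**Remark 2 (Idea of the proof).** We start from the census, delete units at random times, and adjust the remaining weights so that the regression estimate is an exact martingale. We then compare the endpoint with $\tilde\theta$. Deletion martingales for least squares appear in Dereziński and Warmuth (2018). Compensating a random flow to control a resolvent is in the spirit of von Soosten and Warzel (2019).

## 5 Verification and Sharpness of the Conditions

### 5.1 Populations that satisfy the conditions

**Proposition 4 (Generated populations).** *Let $y_i=x_i^\top\beta_0+\nu_i$, where the pairs $(x_i,\nu_i)$ are independent across $i$. Suppose that for every $k$ there is a constant $C_k$ with $E|\nu_i|^k\le C_k$ and $E|x_i^\top v|^k\le C_k\|v\|^k$ for all $i$ and $v$. Suppose also that, almost surely for large $N$, $X^\top X\succeq c_0NI$ and $\max_ih_i\le1-c_0$. Let $c$ be nonrandom with $\|c\|=O(N)$, or let $\theta$ be the total in a model with an intercept. Then (A2) and (A3) hold almost surely.*

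No condition is placed on $E(\nu_i\mid x_i)$. The covariates may be discrete and need not be identically distributed. The $\pi_i$ may be chosen after the population has been generated.

### 5.2 The threshold is sharp

**Proposition 5 (Limits of reweighting and of estimation).**

*(a) Take any design with inclusion probabilities $\pi_i$, and any positive regression weights that depend on the sample and the frame but not on $y$ or $c$. Use a generalized inverse if $G$ is singular. There are $y\in\{-1,0,1\}^N$ and $c$ with $\|u\|^2\le N$ for which*
$$
\theta-E(\vartheta)\ge\sum_{i\in U}(h_i-\pi_i)_+ .
$$

*(b) Suppose that the sample has fixed size $n<p$ and that $c$ is not in the span of any $n$ of the $x_i$, as is true for almost every $c$. Then, for every estimator $\check\theta$, including one that uses the whole frame, and every $R>0$,*
$$
\sup_{\gamma\in\mathbb R^p}\Pr\nolimits_{y+X\gamma}\{|\check\theta-\theta|>R\}=1 .
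$$

By (a), weighted least squares has a worst-case bias of order $N$ once leverages exceed inclusion probabilities by a fixed margin on a fixed fraction of the population. Replacing $y$ by $y+X\gamma$ changes neither $u$ nor $e$. So by (b), no method extends Theorem 3 beyond $p/n=1$.

## 6 Concluding Remarks

Under (A1)–(A4), informative sampling with proportionally many covariates can be handled by a change of weights. One concave program gives weights for all outcomes and contrasts, and its Hessian gives the variance estimator. Neither prediction consistency nor a unit-level frame is needed.

The theory has limits. It concerns least squares rather than general learners. It assumes a fixed number of strata and sampling fractions bounded away from zero. Assumption (A2) excludes sparse frames, such as post-stratification into very many small cells. With unequal probabilities, Proposition 5(a) leaves open whether an estimator other than weighted least squares can go beyond $\pi_i>h_i$. We have not studied finite-sample performance by simulation.

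## Supplementary Material: Proofs

### S1. Conventions and update formulas

Fix a small $\epsilon>0$. Constants $C$ depend only on $c_0$ and $L$. We write $F\lesssim x$, or $F=\tilde O(x)$, if $|F|\le N^{C\epsilon}x$ for large $N$. An event is *overwhelming* if its complement has probability $O(N^{-D})$ for every $D$.

The norm $\|\cdot\|$ is Euclidean for vectors and is the operator norm for matrices. Powers of vectors are entrywise. A vector inside a product acts as a diagonal matrix unless it is the last factor. The symbol $\alpha$ denotes any diagonal matrix with entries $\tilde O(1)$, possibly different at each occurrence. The matrix $M^{(j)}$ has off-diagonal entries $M_{ik}^j$ and zero diagonal, so $P=M^{(2)}$.

The quantities in (2) are bilinear forms in
$$
\begin{pmatrix}\operatorname{diag}(s)&X_S\\X_S^\top&0\end{pmatrix}^{-1}=\begin{pmatrix}M&WX_SG^{-1}\\G^{-1}X_S^\top W&-G^{-1}\end{pmatrix}.
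$$
Differentiating this inverse gives
$$
\partial_{s_k}M=-M_{\cdot k}M_{k\cdot},\quad \partial_{s_k}w=-M_{\cdot k}w_k,\quad \partial_{s_k}r=-M_{\cdot k}r_k,\quad \partial_{s_k}\vartheta=-\tau_k .\tag{S1}
$$
Let $\Delta_k$ be the change caused by deleting unit $k$ while keeping the other weights. Deletion is the limit $s_k\to\infty$, and it preserves full rank if $m_k>0$. The Sherman–Morrison formula then gives
$$
\Delta_k=m_k^{-1}\partial_{s_k}\quad\text{on each of }M,\ w,\ r,\ \vartheta .\tag{S2}
$$
If $s$ is replaced by $s+v$ and primes denote the new values, the resolvent identity gives
$$
M'=M-MvM',\quad w'=w-M'vw,\quad r'=r-M'vr,\quad \vartheta'=\vartheta-\tau^\top v+(vw)^\top M'vr .\tag{S3}
$$

**Proof of Proposition 2.** Differentiating (3) and using (S1),
$$
\partial_i\Phi=m_i-\frac{\delta_i}{1-s_i},\qquad K:=-\nabla^2\Phi=M\circ M+\operatorname{diag}\Big\{\frac{\delta_i}{(1-s_i)^2}\Big\},
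$$
where $\circ$ is the entrywise product. The Schur product theorem gives $M\circ M\succeq0$, so $K\succ0$. Since $m_i=a_i(1-\hat h_i)$, stationarity is (1). At a stationary point, $K_{ii}=m_i^2(1+1/\delta_i)=1/d_i$.

Let $\hat e_i=y_i-x_i^\top\hat\beta$. Then $y_i-\hat y_i^{(-i)}=\hat e_i/(1-\hat h_i)$ for $i\in A$, and $\hat y_i^{(-i)}=x_i^\top\hat\beta$ for $i\notin A$. The right side of (4) therefore equals
$$
c^\top\hat\beta+\sum_{i\in A}u_i\hat e_i\Big(1+\frac{\delta_i}{1-\hat h_i}\Big)=c^\top\hat\beta+\sum_{i\in A}u_ia_i\hat e_i .
$$
The last sum vanishes by the normal equations, because $u_i$ is linear in $x_i$. ∎

### S2. Deterministic stability

Call $(S,s)$ *flat* if $s_i,m_i\ge1/C$, $w_i,r_i\lesssim1$, and $M_{ij}\lesssim N^{-1/2}$ for $i\ne j$. Since $0\preceq M\preceq\operatorname{diag}(1/s_i)$, a flat pair satisfies
$$
\|M^{(1)}\|\le C,\qquad \|P\|\le\max_i\sum_jP_{ij}\le C,\qquad \|M^{(j)}\|_F\lesssim N^{1-j/2}.\tag{S4}
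$$
Call a flat pair *regular* if also $s_i\le1-1/C$ and $\|\nabla\Phi\|_\infty\lesssim N^{-1/2}$. For a regular pair, define $b,\rho,\sigma,\hat V_0,\hat F_l$ by (5)–(7) with $d_i=1/K_{ii}$. This agrees with Section 3 at the maximizer.

**Lemma S1.** *Let $(S,s)$ be regular.*

*(a) The maximizer $\hat s$ exists, $(S,\hat s)$ is regular, and $\|\hat s-s\|_\infty\lesssim N^{-1/2}$. Passing from $s$ to $\hat s$ changes $\vartheta$ by $-\tau^\top K^{-1}\nabla\Phi+\tilde O(1)$. It changes $b$ by $\tilde O(1)$, and $\hat V_0$ and $\hat F_l$ by $\tilde O(N^{1/2})$.*

*(b) Suppose $s=\hat s$. Deleting any unit $k$ and maximizing again changes $\tilde\theta$ by $\tilde O(1)$ and $\hat F_l$ by $\tilde O(N^{1/2})$. The sum over $k$ of the squared changes in $\hat V_0$ is $\tilde O(N)$.*

*Proof.* (a) We have $K\succeq c_0I$, $K^{-1}=d-dPK^{-1}$ and $\|P_{i\cdot}\|\lesssim N^{-1/2}$. Hence $\|K^{-1}x\|_\infty\lesssim\|x\|_\infty$ for all $x$. In particular, $\rho=d^{-1}K^{-1}\tau$ and $\sigma=d^{-1}K^{-1}r^2$ have entries $\tilde O(1)$.

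By (S3), for small $\|v\|_\infty$ and uniformly in the coordinates,
$$
\nabla\Phi(s+v)=\nabla\Phi(s)-Kv+O(\|v\|_\infty^2).
$$
So the map $v\mapsto v+K^{-1}\nabla\Phi(s+v)$ preserves a sup-norm ball of radius $\tilde O(N^{-1/2})$. Brouwer's theorem gives a stationary point, which is the maximizer. It satisfies $\hat s-s=K^{-1}\nabla\Phi(s)+\tilde O(N^{-1})$ entrywise. Regularity and the expansion of $\vartheta$ follow from (S3).

For any $v$ with $\|v\|_\infty\lesssim N^{-1/2}$, (S3) shows that $w$, $r$ and $d$ change by $\tilde O(\|v\|)$ in Euclidean norm. It also shows that $M^{(j)}$ changes by $\tilde O(N^{(1-j)/2}\|v\|)$ in Frobenius norm. Hence $\rho$ and $\sigma$ change by $\tilde O(\|v\|)$. With (S4) we obtain:
$$
b\text{ changes by }\tilde O(\|v\|);\qquad \vartheta,\ \hat V_0,\ \hat F_l\text{ change by }\tilde O(N^{1/2}\|v\|).\tag{S5}
$$
Since $\|\hat s-s\|\lesssim1$, part (a) follows.

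(b) By (S2), deletion changes the remaining entries of $M$ and $d$ by $\tilde O(N^{-1})$, and those of $w$ and $r$ by $\tilde O(N^{-1/2})$. The new pair is regular, with $\|\nabla\Phi\|\lesssim N^{-1/2}$. Strong concavity shows that maximizing again moves $s$ by $\tilde O(N^{-1/2})$ in Euclidean norm. By (S5), this last step changes every statistic by $\tilde O(1)$.

It remains to bound the effect of the deletion itself. Entrywise bounds give $\Delta_k\vartheta\lesssim1$ and $\Delta_kb\lesssim1$. On the remaining units,
$$
\Delta_kP_{ij}=-2M_{ik}M_{ij}M_{jk}/m_k+P_{ik}P_{jk}/m_k^2\qquad(i\ne j),\tag{S6}
$$
and this matrix has operator norm $\tilde O(N^{-1})$. Also $\|P_{\cdot k}\|\lesssim N^{-1/2}$. So dropping index $k$ and updating $P$ and $d$ changes $\rho$ and $\sigma$ by $\tilde O(N^{-1/2})$ in norm, and $\hat V_0$ by $\tilde O(1)$. Updating $w$ and $r$ changes $\rho$ by $\tilde O(1)$ in norm, which gives the bound for $\hat F_l$.

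For fixed $P$ and $d$, the statistic $\hat V_0$ is a quartic in $(w,r)$. Its gradient has entries $\tilde O(1)$ and its Hessian has norm $\tilde O(1)$. Thus
$$
\Delta_k\hat V_0=-\frac{w_k}{m_k}(M^{(1)}\nabla_w\hat V_0)_k-\frac{r_k}{m_k}(M^{(1)}\nabla_r\hat V_0)_k+\tilde O(1).
$$
By (S4), the sum of squares over $k$ is $\tilde O(N)$. ∎

### S3. The deletion process

In Sections S3–S5 the design is Poisson. Let $\lambda_i=-\log\pi_i$ and $\pi_i(t)=e^{-\lambda_it}$ for $0\le t\le1$. Delete the units at independent exponential times with rates $\lambda_i$. Let $A_t$ be the set of survivors, so that $A_1$ is the sample. Start from $s_i=1$ and let
$$
\dot s_i=-\lambda_i/m_i\qquad(i\in A_t).
$$
At time zero, $M=I-H$, $w=u$, $r=e$ and $\vartheta=\theta$. Sums and matrices below are over $A_t$. The generator is
$$
\mathcal LF=\partial_tF+\sum_k\lambda_k(\Delta_kF-m_k^{-1}\partial_{s_k}F),
$$
and it obeys the product rule
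$$
\mathcal L(FF')=F\mathcal LF'+F'\mathcal LF+\sum_k\lambda_k\Delta_kF\,\Delta_kF'.
$$
Let $\mathcal L_i$ omit the jump term for $k=i$, and let $\mathcal L_{ij}$ omit those for $k=i,j$. Then $\mathcal L\sum_if_i=\sum_i(\mathcal L_if_i-\lambda_if_i)$. By (S1) and (S2),
$$
\mathcal L\vartheta=0,\qquad \mathcal L_i(w_i,r_i,m_i)=\lambda_i(w_i,r_i,m_i),\qquad \mathcal L_{ij}M_{ij}=(\lambda_i+\lambda_j)M_{ij}.\tag{S7}
$$

Put $\bar m_i(t)=(1-h_i)/\pi_i(t)$. Let $t^*$ be the first time at which one of the following bounds fails among the survivors:
$$
|M_{ij}|\le N^{-1/2+\epsilon}\ \ (i\neq j),\qquad |w_i|,|r_i|\le N^\epsilon,\qquad |m_i-\bar m_i|\le N^{-1/2+3\epsilon}.
$$
All regression quantities are stopped at $t^*$. For $t<t^*$, integrating $\dot s_i$ gives
$$
s_i=\frac{\pi_i(t)-h_i}{1-h_i}+\tilde O(N^{-1/2}).\tag{S8}
$$
By (A1), the pair $(A_t,s)$ is therefore flat for $t<t^*$.

We use Bernstein's inequality for martingales (Dzhaparidze and van Zanten, 2001). If a martingale starts at zero, has jumps at most $J$ in size and predictable variation at most $v$, then its supremum in absolute value exceeds $x$ with probability at most $2\exp\{-x^2/(2v+2Jx)\}$.

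**Lemma S2.** *The event $\{t^*>1\}$ is overwhelming. Moreover, for $t\le1$, $E\sum_iw_i^4\le C\sum_iu_i^4$ and $E\sum_ir_i^4\le C\sum_ie_i^4$.*

*Proof.* Let $v$ be $w$, $r$, or the off-diagonal part of a column $j$ of $M$, with deleted entries set to zero. In each case $\Delta_kv_i=-M_{ik}v_k/m_k$, and $\mathcal Lv_i=0$. Taylor's formula gives, for an integer $q\ge1$,
$$
\mathcal Lv_i^{2q}\le C_q\Big\{v_i^{2q}+\sum_kP_{ik}\big(v_i^{2q-2}v_k^2+v_k^{2q}\big)\Big\}.
$$
Here the first term accounts for $k=i$ and, for a column, $k=j$. Young's inequality and (S4) give $\mathcal L\sum_iv_i^{2q}\le C_q\sum_iv_i^{2q}$.

Thus $e^{-C_qt}\sum_iv_i^{2q}$ is a nonnegative supermartingale, and $q=2$ gives the moment bounds. The maximal inequality gives
$$
\Pr\Big\{\sup_{t\le1}\|v(t)\|_\infty>N^{\epsilon/2}\|v(0)\|_\infty\Big\}\le C_qN^{1-q\epsilon}.
$$
By (A2), (A3) and a union bound with large $q$, it is overwhelming that the first two bounds defining $t^*$ do not fail.

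By (S7), $\pi_i(t)m_i$, frozen when $i$ is deleted, is a martingale starting at $1-h_i$. Its jumps are $O(N^{-1+2\epsilon})$ and its predictable variation is $O(N^{-1+4\epsilon})$. Bernstein's inequality handles the third bound. ∎

For the rest of the proof, $F=\tilde O_1(x)$ means $E[\,|F|\,1\{t^*>1\}]\lesssim x$. The stopped processes used below are polynomially bounded, so the event $\{t^*\le1\}$ is negligible in expectations.

### S4. Martingale representation of the estimator

Define
$$
\omega_i=\frac{\lambda_i}{m_i^2},\qquad \bar\omega_i=\frac{\lambda_i}{\bar m_i^2},\qquad \bar d_i=\frac{1-\pi_i(t)}{\bar m_i^2}.
$$
Then $\omega_i-\bar\omega_i\lesssim N^{-1/2}$, and direct differentiation gives $\partial_t\bar d_i=\bar\omega_i-3\lambda_i\bar d_i$. For $x\in\{w^2,\tau,r^2\}$, the product rule and (S7) give
$$
\mathcal L_ix_i=2\lambda_ix_i+(P\omega x)_i,\qquad \mathcal L_{ij}P_{ij}=2(\lambda_i+\lambda_j)P_{ij}+(P\omega P)_{ij}.\tag{S9}
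$$
For $k\neq i$,
$$
\Delta_k\tau_i=-M_{ik}(w_kr_i+w_ir_k)/m_k+\tilde O(N^{-1}),\tag{S10}
$$
and similarly for $w^2$ and $r^2$.

Define continuous processes $\xi,\zeta$, starting at zero, by
$$
\dot\xi_i=2\lambda_i\xi_i+(P\omega\tau)_i,\qquad \dot\zeta_i=2\lambda_i\zeta_i+(P\omega r^2)_i .
$$
Put $\rho^\circ=\tau-\xi$ and $\sigma^\circ=r^2-\zeta$. All entries are $\tilde O(1)$, and by (S9),
$$
\mathcal L_i\rho_i^\circ=2\lambda_i\rho_i^\circ,\qquad \mathcal L_i\sigma_i^\circ=2\lambda_i\sigma_i^\circ .\tag{S11}
$$
The next lemma says that these processes nearly solve (6).

**Lemma S3.** *Let $Z=P\bar d\rho^\circ-\xi$ and $Z'=P\bar d\sigma^\circ-\zeta$. Then $\sup_{t\le1}E(\|Z\|^2+\|Z'\|^2)\lesssim1$.*

*Proof.* We treat $Z$; the proof for $Z'$ is identical. Apply $\mathcal L_i$ to $P_{ij}\bar d_j\rho_j^\circ$. The multiples of $\lambda_j$ cancel: $P_{ij}$ contributes $2$, $\rho_j^\circ$ contributes $2$, $\bar d_j$ contributes $-3$, and the deletion of $j$ contributes $-1$. Therefore
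$$
\mathcal L_iZ_i=2\lambda_iZ_i+(P\omega P\bar d\rho^\circ+P\omega\rho^\circ-P\omega\tau)_i+R_i=2\lambda_iZ_i+(P\omega Z)_i+R_i .
$$
The remainder $R_i$ has four sources.

1. Replacing $\bar\omega$ by $\omega$ contributes $\tilde O(N^{-1/2})$.
2. Inserting the diagonal term of $P\omega P$ contributes $\tilde O(N^{-1})$.
3. The difference $(\mathcal L_{ij}-\mathcal L_j)\rho_j^\circ=-\lambda_i\Delta_i\rho_j^\circ$ contributes $\tilde O(N^{-1/2})$ after multiplication by $P_{ij}\bar d_j$ and summation over $j$.
4. The product rule contributes $\sum_{j,k}\lambda_k\bar d_j\Delta_kP_{ij}\Delta_k\rho_j^\circ$. By (S6) and (S10), this is $\tilde O(N^{-1/2})$ plus two terms of the form $(M^{(1)}\alpha P\alpha M^{(1)})_{ii}$.

Since $\|P\|_F\lesssim1$, we have $\|R\|\lesssim1$.

For $i\ne k$, the jump $\Delta_kZ_i$ is $\tilde O(N^{-1})$ plus a bounded number of terms of the forms
$$
M_{ik}(M^{(1)}\alpha M^{(1)}\alpha)_{ik}\qquad\text{and}\qquad(P\alpha M^{(1)}\alpha)_{ik}.
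$$
By (S4), $\sum_{i\ne k}(\Delta_kZ_i)^2\lesssim1$. Hence $\mathcal L\|Z\|^2\le C\|Z\|^2+\tilde O(1)$. Since $Z=0$ at time zero, Gronwall's inequality finishes the proof. ∎

Let $\mathcal N$ be the compensated martingale that jumps by $-\rho_k^\circ/m_k$ when $k$ is deleted. Its predictable variation is
$$
\langle\mathcal N\rangle_1=\int_0^{1\wedge t^*}\sum_k\omega_k(\rho_k^\circ)^2\,dt .
$$

**Lemma S4.** *On $\{t^*>1\}$, the pair $(A_1,s)$ is regular. Moreover, $\tilde\theta-\theta=\mathcal N_1+\tilde O_1(1)$.*

*Proof.* Define
$$
\eta_i=\frac{1-\pi_i(t)}{m_i}-\pi_i(t)(1-s_i),\qquad Y=\sum_i\eta_i\rho_i^\circ,\qquad b^\circ=\sum_{i\ne j}\bar d_i\bar d_jM_{ij}^3w_ir_j .
$$
Both $Y$ and $b^\circ$ start at zero. By (S8), $\eta_i\lesssim N^{-1/2}$.

*Step 1: the endpoint.* At $t=1$,
$$
\partial_i\Phi=-\frac{m_i\eta_i}{\pi_i(1-s_i)}=-\frac{\eta_i}{\bar d_i}+\tilde O(N^{-1}),\qquad K_{ii}=\frac1{\bar d_i}+\tilde O(N^{-1/2}).
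$$
Together with (S8), this shows that the pair is regular. It also gives $K\bar d\rho^\circ=\tau+Z+\tilde O(N^{-1/2})$ entrywise, and likewise for $\sigma^\circ$. Hence
$$
\|K^{-1}\tau-\bar d\rho^\circ\|\lesssim1+\|Z\|,\qquad \|K^{-1}r^2-\bar d\sigma^\circ\|\lesssim1+\|Z'\| .\tag{S12}
$$
Lemma S1(a) now yields
$$
\tilde\theta=(\vartheta+Y+b^\circ)_{t=1}+\tilde O(1+\|Z\|).\tag{S13}
$$

*Step 2: the drift of $Y$.* We have $\partial_{s_i}(1/m_i)=1$ and $\sum_kP_{ik}^2\lesssim N^{-1}$. So $\mathcal L_i(1/m_i)=-\lambda_i/m_i+\tilde O(N^{-1})$. It follows that
$$
\mathcal L_i\eta_i=-\lambda_i\eta_i+\tilde O(N^{-1}),\qquad \Delta_k\eta_i=\bar d_iP_{ik}/m_k+\tilde O(N^{-3/2})\quad(k\ne i).
$$
In $\mathcal LY$ the terms $\lambda_i\eta_i\rho_i^\circ$ cancel, by (S11). The product rule and (S10) leave
$$
\mathcal LY=-\sum_{i\ne k}\bar d_i\bar\omega_kM_{ik}^3(w_kr_i+w_ir_k)+\tilde O(1).\tag{S14}
$$

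*Step 3: the drift of $b^\circ$.* In the $(i,j)$ term, the multiples of $\lambda_i$ cancel: $M_{ij}^3$ contributes $3$, $w_i$ contributes $1$, $\bar d_i$ contributes $-3$, and deletion contributes $-1$. The same holds for $\lambda_j$. The effects of $\dot s_j$ on $w_i$ and of $\dot s_i$ on $r_j$ total $\tilde O(\sum_{i\ne j}M_{ij}^4)=\tilde O(1)$.

For $k\notin\{i,j\}$, the terms linear in the jumps cancel against the drift of $s_k$, by (S2). Terms of degree at least three in the jumps are $\tilde O(N^{-3})$ for each triple $(i,j,k)$. The terms of degree two sum to traces of the forms
$$
\operatorname{tr}(\alpha M^{(1)}\alpha P\alpha P)\qquad\text{and}\qquad\operatorname{tr}(\alpha M^{(1)}\alpha M^{(1)}\alpha M^{(3)}).
$$
Both are $\tilde O(1)$, by (S4) and the inequality $|\operatorname{tr}(Q_1Q_2Q_3)|\le\|Q_1\|\|Q_2\|_F\|Q_3\|_F$. Thus
$$
\mathcal Lb^\circ=\sum_{i\ne j}(\bar\omega_i\bar d_j+\bar d_i\bar\omega_j)M_{ij}^3w_ir_j+\tilde O(1).
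$$
This cancels (S14), so $\mathcal L(\vartheta+Y+b^\circ)\lesssim1$.

*Step 4: the jumps.* We have $\Delta_k\vartheta=-\tau_k/m_k$ and
$$
\Delta_kY=\frac{(P\bar d\rho^\circ)_k}{m_k}-\frac{w_k(M^{(1)}\eta r)_k+r_k(M^{(1)}\eta w)_k}{m_k}+\tilde O(N^{-1/2}).
$$
The second fraction has Euclidean norm $\tilde O(1)$ as a vector in $k$.

Up to $\tilde O(N^{-1/2})$, the jump $\Delta_kb^\circ$ consists of one term $(\alpha M^{(1)}\alpha P\alpha M^{(1)})_{kk}$ and two terms $(\alpha M^{(1)}\alpha M^{(3)}\alpha\mathbf 1)_k$. By (S4), these also have norm $\tilde O(1)$. Since $P\bar d\rho^\circ=\xi+Z$,
$$
\sum_k\{\Delta_k(\vartheta+Y+b^\circ)+\rho_k^\circ/m_k\}^2\lesssim1+\|Z\|^2 .
$$
So $\vartheta+Y+b^\circ-\theta-\mathcal N$ has drift $\tilde O(1)$. By Lemma S3, its martingale part has second moment $\tilde O(1)$. Combining this with (S13) proves the lemma. ∎

### S5. The variance

Let $\mathcal E$ be the set of samples for which $\hat s$ exists and is regular, with the constants supplied by Lemmas S4 and S1(a). Then $\{A\in\mathcal E\}$ is overwhelming. Define $V^{\rm P}=E[\hat V_0\,1\{A\in\mathcal E\}]$.

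**Lemma S5.** *Both $\hat V_0$ and $\langle\mathcal N\rangle_1$ equal $V^{\rm P}+\tilde O_1(N^{1/2})$.*

*Proof.* Since the $\pi_k$ are bounded away from zero and one, it is also overwhelming that every one-unit deletion of $A$ lies in $\mathcal E$. The Efron–Stein inequality and Lemma S1(b) then show that $\hat V_0\,1\{A\in\mathcal E\}$ has variance $\tilde O(N)$. This proves the first claim.

For the second, put
$$
f_i=\tau_i^2-w_i^2\zeta_i-\xi_i(3\tau_i-\xi_i),\qquad V^\circ=\sum_i\bar d_if_i .
$$
The quantity $f_i$ is the expression in braces in (7), with $(\rho,\sigma)$ replaced by $(\rho^\circ,\sigma^\circ)$. By (S12) and Lemmas S1(a) and S3, $\hat V_0=V^\circ_1+\tilde O_1(N^{1/2})$.

The product rule gives
$$
\mathcal L_i(w_i^2r_i^2)=4\lambda_i\tau_i^2+w_i^2(P\omega r^2)_i+r_i^2(P\omega w^2)_i+4\tau_i(P\omega\tau)_i+\tilde O(N^{-1/2}).
$$
Using (S9) and the equations for $\xi$ and $\zeta$, we obtain
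$$
\mathcal L_if_i=4\lambda_if_i+\sigma_i^\circ(P\omega w^2)_i+\rho_i^\circ(P\omega\tau)_i+\tilde O(N^{-1/2}).
$$
In $\mathcal LV^\circ$ the multiples of $\lambda_i\bar d_if_i$ cancel, as $4-3-1=0$. Since $P$ is symmetric,
$$
\begin{aligned}
\mathcal LV^\circ&=\sum_k\omega_k\{f_k+w_k^2(P\bar d\sigma^\circ)_k+\tau_k(P\bar d\rho^\circ)_k\}+\tilde O(N^{1/2})\\
&=\sum_k\omega_k(\tau_k-\xi_k)^2+\tilde O\{N^{1/2}(1+\|Z\|+\|Z'\|)\}.
\end{aligned}
$$
The last sum is the rate of increase of $\langle\mathcal N\rangle$.

Finally, $\Delta_kV^\circ$ is $\tilde O(1)$ plus two terms $(\alpha M^{(1)}\alpha\mathbf 1)_k$, so $\sum_k(\Delta_kV^\circ)^2\lesssim N$. Since $V_0^\circ=0$, it follows that $V^\circ_1=\langle\mathcal N\rangle_1+\tilde O_1(N^{1/2})$. ∎

For nonrandom $g_k\lesssim1$, define the martingale
$$
\Lambda^g_t=\sum_{k\in U}g_k\pi_k\Big\{\frac{1\{k\in A_t\}}{\pi_k(t)}-1\Big\},
$$
which ends at $\sum_kg_k(I_k-\pi_k)$.

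**Lemma S6.** *Up to errors $\tilde O_1(N^{1/2})$,*
$$
\langle\Lambda^g\rangle_1=\sum_{k\in U}g_k^2\pi_k(1-\pi_k),\qquad \langle\mathcal N,\Lambda^g\rangle_1=\sum_{k\in U}g_k(1-\pi_k)z_k,\qquad \hat F_l=F_l,\qquad \hat D_l=D_l .
$$

*Proof.* The first and last quantities are sums of independent terms with the stated means.

By (S11), for any nonrandom $g$, the process $\sum_{k\in A_t}g_k\rho_k^\circ/\bar m_k(t)$ is a martingale starting at $\sum_{k\in U} g_kz_k$. By (S10) and (S4), its squared jumps sum over $k$ to $\tilde O(N)$. So at each time it equals $\sum_{k\in U} g_kz_k+\tilde O_1(N^{1/2})$. Apply this, for each $t$, in
$$
\langle\mathcal N,\Lambda^g\rangle_1=\int_0^1\sum_{k\in A_t}g_k\frac{\lambda_k\pi_k}{\pi_k(t)}\frac{\rho_k^\circ}{m_k}\,dt ,
$$
and use $\int_0^1\lambda_k\pi_k/\pi_k(t)\,dt=1-\pi_k$. This gives the second claim. Applying it at $t=1$, together with (S12) and Lemma S1(a), gives the claim for $\hat F_l$. ∎

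### S6. Proof of Theorem 3

**Part (a).** Under Poisson sampling, this holds on an overwhelming event by (S8) and Lemmas S2, S4 and S1(a), since $\epsilon$ is arbitrary. The rejective design is obtained by conditioning on an event of probability at least $N^{-L/2}/C$, by the local limit theorem for Bernoulli sums. So the event remains overwhelming.

**Part (c).** Define $V_N=V^{\rm P}-\sum_lF_l^2/D_l$. Take $g=z/\pi$ in the inequality $\langle\mathcal N-\Lambda^g\rangle_1\ge0$. Lemmas S5 and S6 give $V^{\rm P}\ge\sum_i\delta_iz_i^2-o(N)$, which is the lower bound.

The equation for $\xi$ and (S4) give $\|\xi(t)\|\le C\int_0^t\|\tau\|$. Hence
$$
E\langle\mathcal N\rangle_1\le C\sup_{t\le1}E\|\tau\|^2 .
$$
The Cauchy–Schwarz inequality and Lemma S2 give the upper bound.

**Part (b).** We need one elementary estimate. Let $\mathcal M$ be a compensated jump martingale with $\mathcal M_0=0$, continuous predictable variation, and jumps at most $J$. Then, for $v\ge0$,
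$$
|Ee^{\mathrm i\mathcal M_1}-e^{-v/2}|\le Jv+C\,(E|\langle\mathcal M\rangle_1-v|)^{1/2}.\tag{S15}
$$
To see this, stop when $\langle\mathcal M\rangle$ reaches $v$ and apply Itô's formula to $\exp\{\mathrm i\mathcal M_t-(v-\langle\mathcal M\rangle_t)/2\}$. The accumulated drift is at most $Jv$. The second term of (S15) bounds both the part of $\mathcal M$ after stopping and any shortfall of $\langle\mathcal M\rangle_1$ below $v$.

For $L=0$, apply (S15) to $x\mathcal N/\sqrt{V_N}$ for fixed real $x$. Part (b) follows from Lemmas S4 and S5.

Now let $L\ge1$. We first work under Poisson sampling. Let $\Lambda^l$ be $\Lambda^g$ with $g$ the indicator of $U_l$, so that $\Lambda^l_1=|A\cap U_l|-n_l$. Put
$$
\mathcal N^*=\mathcal N-\sum_l(F_l/D_l)\Lambda^l .
$$
By Lemmas S5 and S6, the predictable covariation matrix of $(\mathcal N^*,\Lambda^1,\dots,\Lambda^L)$ at time one is $\operatorname{diag}(V_N,D_1,\dots,D_L)+\tilde O_1(N^{1/2})$.

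Set $\kappa=1/\{8(L+1)\}$ and $\varsigma=N^{1/2-\kappa}$, and take $\epsilon$ sufficiently small relative to $\kappa$. Define
$$
\psi=\exp\Big\{-\sum_l(\Lambda_1^l)^2/(2\varsigma^2)\Big\}=E_\chi\exp\Big\{\mathrm i\sum_l\chi_l\Lambda^l_1/\varsigma\Big\},
$$
where $\chi$ is a standard normal vector. Apply (S15) to $x\mathcal N^*/\sqrt{V_N}+\sum_l\chi_l\Lambda^l/\varsigma$ and average over $\chi$. This gives
$$
E\big[\psi\,e^{\mathrm ix\mathcal N_1^*/\sqrt{V_N}}\big]=e^{-x^2/2}\prod_l(1+D_l/\varsigma^2)^{-1/2}+\tilde O(N^{-1/4+\kappa}).
$$
The product is of exact order $N^{-L\kappa}$, so the error is negligible in comparison.

Let $Q$ be the law with density $\psi/E\psi$. We have shown that $\mathcal N^*_1/\sqrt{V_N}$ is asymptotically standard normal under $Q$. It is overwhelming under $Q$ that $|\Lambda_1^l|\le N^{1/2-\kappa/2}$ for all $l$, and then $\mathcal N_1^*-\mathcal N_1=o(N^{1/2})$. The density of $Q$ is $O(N^{1/8})$, so Lemmas S4–S6 give, under $Q$,
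$$
\tilde\theta-\theta=\mathcal N_1^*+o_p(N^{1/2}),\qquad \hat V=V_N+o_p(N).
$$
Thus (b) holds under $Q$.

It remains to pass from $Q$ to the fixed stratum sizes $n_l$. Given the stratum sizes, $Q$ is a stratified rejective design. Independent Bernoulli variables conditioned on their sum are stochastically increasing in that sum (Efron, 1965). By Strassen's theorem, rejective samples of consecutive sizes can therefore be coupled so that they are nested.

Hence, outside a negligible event, a $Q$-sample can be joined to a sample from the actual design by at most $LN^{1/2-\kappa/2}$ single additions or deletions. Given the starting sizes, every sample in this chain has a rejective law. By the local limit theorem, that law has density $O(N^{L/2})$ with respect to Poisson sampling. So it is overwhelming that the whole chain lies in $\mathcal E$.

By Lemma S1(b), along the chain $\tilde\theta$ changes by $\tilde O(N^{1/2-\kappa/2})$ and $\hat V$ changes by $\tilde O(N^{1-\kappa/2})$. These are $o(N^{1/2})$ and $o(N)$, respectively, which proves (b) for the actual design. ∎

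### S7. Proofs of the remaining propositions

**Proof of Proposition 1.** Run the deletion process on the rescaled population, whose leverages are $h_i^q$. The martingale $\vartheta$ starts at $c^\top B_q$, with jumps $\tilde O(1)$ and predictable variation $\tilde O(N)$. By Bernstein's inequality it ends within $\tilde O(N^{1/2})$ of $c^\top B_q$ on an overwhelming event.

By (S8), the final $s_i$ is within $\tilde O(N^{-1/2})$ of $(\pi_i-h_i^q)/(1-h_i^q)=\pi_iq_i$. Replacing $s_i$ by $\pi_iq_i$ changes $\vartheta$ by $\tilde O(N^{1/2})$, by (S3). In the original scale, the result is the fit with weights $1/\pi_i$. Conditioning on the stratum sizes, an event of probability at least $(N+1)^{-L}$, preserves overwhelming events.

Finally, $c^\top B_q-\theta=-\sum_iu_ie_i^q$, and the weighted normal equations give $\sum_iq_iu_ie_i^q=0$. Adding these two identities and substituting for $q_i$ gives the stated formula. ∎

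**Proof of Proposition 4.** Let $G_i=X^\top X-x_ix_i^\top$. The Sherman–Morrison formula gives, for $j\ne i$,
$$
\frac{H_{ij}}{1-h_i}=x_i^\top G_i^{-1}x_j,\qquad \frac{u_i}{1-h_i}=x_i^\top G_i^{-1}c,\qquad \frac{e_i}{1-h_i}=\nu_i-x_i^\top G_i^{-1}\sum_{k\ne i}x_k\nu_k .
$$
Under the hypotheses, $G_i\succeq(1-h_i)X^\top X\succeq c_0^2NI$ for large $N$. The event $\{G_i\succeq c_0^2NI\}$ and the three vectors that multiply $x_i^\top$ are independent of unit $i$. On that event the vectors have norms
$$
O(N^{-1/2}),\qquad O(1),\qquad O\Big(N^{-1/2}\Big\{\sum_{k\ne i}\nu_k^2\Big\}^{1/2}\Big).
$$
Markov's inequality with a large moment, a union bound and the Borel–Cantelli lemma give (A2) and (A3). For a total, $u_i=1$. ∎

**Proof of Proposition 5.** (a) Let $\mathcal H$ be the design expectation of the linear map $y\mapsto X\hat\beta$. Sample leverages lie in $[0,1]$, so $\mathcal H_{ii}\le\pi_i$. Give $y$ independent symmetric signs on $\{i:h_i>\pi_i\}$ and zeros elsewhere. The average of $y^\top(H-\mathcal H)y$ over the signs is at least $\sum_i(h_i-\pi_i)_+$. Choose signs that attain this bound and take $c=X^\top y$. Then $u=Hy$, $\theta=y^\top Hy$ and $E\vartheta=y^\top\mathcal Hy$.

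(b) Put the prior $N(0,v^2I)$ on $\gamma$. Given the sample and its outcomes, $c^\top\gamma$ is normal. Its standard deviation is $v$ times the distance from $c$ to the span of the sampled $x_i$. That distance is positive for each of the finitely many samples. As $v\to\infty$, the probability that any estimator lies within $R$ of $\theta$ therefore tends to zero. ∎
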